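# Logspace Algorithms for Metric Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much working memory is needed to cluster $n$ points of an arbitrary metric space. The classical 2-approximation for $k$-center can be run in $O(\log^2 n)$ space through the parallel maximal independent set algorithms of the 1980s. To our knowledge, no constant-factor approximation in logarithmic space was known for $k$-center, $k$-median or $k$-means when $k$ is part of the input.

We give such algorithms for all three problems. They are deterministic and use $O(\log n)$ bits. For $k$-center the ratio is 13, and it improves to 4 if $(1+o(1))k$ centers are allowed.

The main tool is a logspace algorithm that, in any graph, finds at most $(1+o(1))\alpha$ vertices such that every vertex is within two hops of one of them. Here $\alpha$ is the independence number. The algorithm evaluates a peeling process of $\sqrt{\log n}$ levels with a single pointer into the graph, shared by all levels.

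## 1 Introduction

We study metric clustering with very little memory. The distance matrix of an $n$-point metric $(V,d)$ and an integer $k$ are given on a read-only tape. The goal is to print a set $S\subseteq V$ of at most $k$ centers. The $k$-center objective is $\max_j d(j,S)$. The $k$-median and $k$-means objectives are $\sum_j d(j,S)^z$ for $z=1$ and $z=2$. A logspace algorithm can remember only constantly many points, so it cannot store its own solution. Approximation under such memory limits has been studied by Tantau [24] and by Biswas, Raman and Saurabh [4].

**$k$-Center:** In polynomial time the best ratio is 2 unless $\mathsf P=\mathsf{NP}$ [14, 15]. Hochbaum and Shmoys [14] obtain this ratio from a maximal independent set (MIS) of a threshold graph. Luby's algorithm [19] puts MIS in $\mathsf{NC}^2$, so the ratio can be achieved in $O(\log^2 n)$ space. Recent progress on deterministic parallel MIS [11, 16] reduces the work, but does not improve this space bound. The following question is the natural next step.

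**Open Problem 1.** *Does $k$-center have a constant-factor approximation in $O(\log n)$ space?*

Our first result answers it.

> **Theorem 1.** There is a deterministic $O(\log n)$-space 13-approximation for $k$-center. In the same space one can find at most $(1+2^{-\sqrt{\log n}})k$ centers whose radius is at most 4 times the optimum for $k$ centers.

In particular, the ratio is 4 whenever $k<2^{\sqrt{\log n}}$.

**$k$-Median and $k$-Means:** Constant-factor approximations in polynomial time are classical [17, 20]. Randomized parallel algorithms for these problems and for facility location appear in [6, 7, 8]. We know of no deterministic logspace algorithm.

**Open Problem 2.** *Do $k$-median and $k$-means have constant-factor approximations in $O(\log n)$ space?*

> **Theorem 2.** There are deterministic $O(\log n)$-space $O(1)$-approximations for $k$-median and $k$-means.

Theorem 2 mostly adapts known tools, which we credit in Section 2. The main new ideas are in Theorem 1.

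### 1.1 Perspective: On Counting Centers vs. Separating Them

An MIS of a graph $G$ is useful for $k$-center because it is close to every vertex and has size at most the independence number $\alpha(G)$. Independence serves only to certify the size. We obtain nearly the same guarantees without that certificate.

> **Theorem 3.** Given an $n$-vertex graph $G$, one can deterministically find in $O(\log n)$ space a set of at most $(1+2^{-\sqrt{\log n}})\alpha(G)$ vertices such that every vertex is within two hops of the set.

We do not compute an MIS, and we do not reach the ratio 2. Whether that ratio is possible in logarithmic space is not settled here.

## 2 Technical Overview

Let $\kappa\approx\sqrt{\log n}$ and $F=2^\kappa$. We first find a dominating set of size $F^{O(1)}\alpha(G)$. After that we can afford to fail on a $1/F^{O(1)}$ fraction of its vertices. This reduces the task to $O(\kappa)$ rounds of Luby's algorithm at degree $F^{O(1)}$, which take $O(\kappa^2)$ space. The difficulty is the first step, where every vertex must be covered and $\alpha(G)$ may be much smaller than $n$.

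**Peeling:** We raise vertex weights geometrically and suppress vertices whose neighborhoods become heavy. This idea is familiar from sublinear algorithms [21, 18] and from distributed sparsification [3, 12]. With growth rate $F$ there are $\kappa$ levels. A direct recursion stores a vertex name at each level and uses $\Theta(\log^{3/2}n)$ space.

**One Pointer for All Levels:** We estimate degrees by counting surviving edges in small hash buckets. A bucket may contain polynomially many dead edges, so we cannot store a position in it. Instead we move the one global pointer through the bucket and count the surviving edges that it passes. If the walk starts at a surviving edge, this small count is enough to find the way back. The device combines cycle walking [5] with the in-place recursion of Reingold [22].

**One Seed for All Levels:** The surviving edges depend on the hash functions used at earlier levels, and fresh functions for every level would cost too much. We therefore make the peeling smooth. The computed set of survivors then lies between two sets that do not depend on the seed, and the hash functions only have to be accurate on those sets. Saks and Zhou [23] similarly reuse a seed by making intermediate results independent of it.

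**Sums of Distances:** For Theorem 2 we use the radii of Mettu and Plaxton [20] and their dual interpretation [2]. We open local minima together with a sparse random sample, a combination used for facility location by Czumaj et al. [8]. We arrange it so that the dual solution pays for the opening costs without loss. The Lagrangian method of Jain and Vazirani [17] then applies, as it does in the parallel algorithm of [7].

## 3 Preliminaries

Distances between distinct points are positive integers bounded by $n^{O(1)}$. We round $n$ up to a power of two and identify $V$ with a subset of $\{0,\dots,n-1\}$. We keep the same $n$ when passing to subgraphs. We assume that $n$ exceeds a sufficiently large constant, and that $k<|V|$. Logarithms are base two. Set
$$\kappa=\lceil\sqrt{\log n}\,\rceil,\qquad F=2^\kappa .$$

We write $N[v]$ for the closed neighborhood of $v$, and $p(U)=\sum_{u\in U}p(u)$. A set is *dominating* if it meets every $N[v]$.

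A composition of constantly many logspace maps is computable in logspace. So is the best output of a logspace map over all seeds of $O(\log n)$ bits, provided that outputs can be compared in logspace. Undirected connectivity is in logspace [22].

For constant $t$, random polynomials of degree less than $t$ over $\mathrm{GF}(2^m)$ are $t$-wise independent and can be evaluated in $O(m)$ space. If $Y$ is a sum of pairwise independent indicators, then $\operatorname{Var}Y\le \mathbf E Y$, and hence $\Pr[Y=0]\le1/\mathbf EY$. For 6-wise independent indicators, the sixth moment gives $\Pr[Y=0]=O((\mathbf EY)^{-3})$.

We also use the Chernoff bound for walks on an explicit expander.

**Proposition 3.1** ([10, 13]). *Let $m=O(\log n)$ and let $c$ be a constant. There are an odd $R=O(\log n)$ and a logspace map from a seed of $O(\log n)$ bits to $s_1,\dots,s_R\in\{0,1\}^m$ with the following properties. For a uniform seed, each $s_r$ is uniform. For every $B\subseteq\{0,1\}^m$ of density at most $1/10$, the probability that at least half of the $s_r$ lie in $B$ is at most $n^{-c}$.*

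## 4 Warm-Up: A Small Fractional Dominating Set

We first describe the peeling process without regard to space. Fix a nonempty graph $G$ and put $\alpha=\alpha(G)$. Let $T\le\kappa$ be the least integer with $F^T\ge n$, and let $\rho_i=F^i/n$.

> **Algorithm 1.**
> 1. Set $a_0(v)=1$ for every $v$.
> 2. For $i=0,\dots,T-1$ and every $v$, set
> $$d_i(v)=\rho_i\,a_i(v)\sum_{u\in N[v]}a_i(u),\qquad a_{i+1}(v)=\frac{a_i(v)^2}{\max\{1,d_i(v)\}}.$$
> 3. Return $p(v)=\sum_{i=0}^T\rho_i\,a_i(v)$.

The values $a_i(v)$ lie in $(0,1]$ and are nonincreasing in $i$.

**Observation 4.1.** *$d_i(v)\le F$ for all $i<T$ and all $v$.*

*Proof.* We have $d_0(v)\le1$, and $d_{i+1}(v)\le F\,d_i(v)/\max\{1,d_i(v)\}\le F$. ∎

**Lemma 4.2.** *$p(N[v])\ge1$ for every $v$, and $p(V)\le F^5\alpha$.*

*Proof.* If $d_i(v)\ge1$ for some $i<T$, then $p(N[v])\ge d_i(v)\ge1$. Otherwise $a_T(v)=1$, so $p(v)\ge\rho_T\ge1$.

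For the second claim, fix $i<T$ and let $U_i=\{v:a_i(v)\ge1/F\}$. For $v\in U_i$, Observation 4.1 gives $|N[v]\cap U_i|\le F^3/\rho_i$. A maximal independent set of $G[U_i]$ dominates $U_i$, so $\rho_i|U_i|\le F^3\alpha$.

Put $P_i=\sum_v\rho_ia_i(v)$. A vertex outside $U_i$ satisfies
$$\rho_{i+1}a_{i+1}(v)\le F\rho_ia_i(v)^2\le\rho_ia_i(v).$$
A vertex in $U_i$ contributes at most $F\rho_i$ to $P_{i+1}$. Hence $P_{i+1}\le P_i+F^4\alpha$. Since $P_0\le1$, we get $p(V)\le(T+1)^2F^4\alpha\le F^5\alpha$. ∎

## 5 Logarithmic Space for $k$-Center

The main lemma says that Algorithm 1 can be approximated in logspace.

**Lemma 5.1.** *There is a logspace algorithm that takes $G$ and a seed of $O(\log n)$ bits and outputs weights $q(v)$ that are nonnegative multiples of $1/n$. For at least one seed, $q(N[v])\ge1$ for all $v$, and $q(V)\le3F^5\alpha$.*

We prove it in Section 5.1. In Section 5.2 we round these weights and prove Theorem 3, with size bound $(1+1/F)\alpha$. We first derive Theorem 1 from that bound.

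*Proof of Theorem 1.* Let $G_r$ join points at distance at most $r$, and let $r^\star$ be the optimal radius. Every optimal cluster is a clique of $G_{2r^\star}$, so $\alpha(G_{2r^\star})\le k$. Apply Theorem 3 to $G_{2r}$, for the smallest pairwise distance $r$ at which it returns at most $(1+1/F)k$ points. Then $r\le r^\star$ and the radius is at most $4r$. This proves the second statement.

For the first statement, fix $r$ and treat each connected component $C$ of $G_r$ separately. Apply Theorem 3 to $G_{2r}[C]$ to obtain $S_C$, and write $\alpha_C=\alpha(G_{2r}[C])$. Every point of $C$ is within $4r$ of $S_C$.

If $|S_C|\le F$, keep all of $S_C$. In this case $|S_C|\le\alpha_C$. Indeed, $\alpha_C+1\le|S_C|\le\alpha_C+\alpha_C/F$ would imply $\alpha_C\ge F$, and so $|S_C|>F$.

Suppose that $|S_C|>F$. Assign each point of $C$ to a nearest point of $S_C$. Since $C$ is connected, an edge of $G_r$ leaves each cell of this assignment. Thus every $v\in S_C$ has another point of $S_C$ within $4r+r+4r=9r$. Let $m(v)$ be such a point of smallest index.

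We have $m(m(v))\le v$, so iterating $m$ leads to a 2-cycle. Color $v$ by the parity of the number of steps needed to first reach the smaller point of that cycle. This takes logarithmic space, and $v$ and $m(v)$ receive different colors. Keep the smaller color class. It has at most $(1+1/F)\alpha_C/2\le\alpha_C$ points and covers $C$ within $13r$.

For $r=r^\star$, every optimal cluster lies in one component, so $\sum_C\alpha_C\le k$. We output the centers for the smallest pairwise distance $r$ at which at most $k$ are kept. ∎

### 5.1 The Evaluation Algorithm (Proof of Lemma 5.1)

**Data Structures:** Set
$$M=n^2,\qquad \eta=F^{-3},\qquad W=F^8 .$$
A *slot* is a triple $\sigma=(u,v,x)$ with $u\le v$, $v\in N[u]$ and $0\le x<M$. We say that $\sigma$ is *at* its endpoints $u$ and $v$. Thus each edge and each loop has $M$ slots. About an $a_i(u)a_i(v)$ fraction of them will be alive at level $i$.

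The seed specifies, through Proposition 3.1 with $c=6$, functions $h_1,\dots,h_R$ from a 3-wise independent family that maps slots to $4\log n$ bits. For $i<T$ define $\ell_i$ by
$$2^{-\ell_i}=W\rho_i/M.$$
This is an integer between $1$ and $3\log n$. Two slots *agree under $h$ at level $i$* if their hash values have the same first $\ell_i$ bits.

Each slot computes its own approximations to the values $a_i$ at its endpoints.

> **Algorithm 2.** Every slot is alive at level 0, with $\tilde a_0(\sigma,w)=1$ at each endpoint $w$. For $i<T$ and each slot $\sigma=(u,v,x)$ that is alive at level $i$, do the following.
> 1. For each endpoint $w$ and each $r\le R$, count the other slots at $w$ that are alive at level $i$ and agree with $\sigma$ under $h_r$ at level $i$. Let $Z_r$ be the minimum of this count and $2FW$.
> 2. Put $\tilde d=\operatorname{median}_r Z_r/W$. Let $\tilde a_{i+1}(\sigma,w)$ be $\tilde a_i(\sigma,w)^2/\max\{1,\tilde d\}$, rounded down to $3\kappa+2$ significant bits.
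> 3. Declare $\sigma$ alive at level $i+1$ if $x<M\,\tilde a_{i+1}(\sigma,u)\,\tilde a_{i+1}(\sigma,v)$.
>
> A slot that is dead at some level is dead at all later levels.

We show that this algorithm fits in logarithmic space for every seed, and that it is accurate for some seed.

**Lemma 5.2.** *For every seed, one can decide in $O(\log n)$ space whether a given slot is alive at level $i$, and if so compute its values $\tilde a_i$.*

*Proof.* We use a global register holding one slot, and a global scratch area of $O(\log n)$ bits. Nothing is kept in the scratch area across a recursive call. The procedure $\mathrm{Eval}(i)$ answers the question for the slot in the register and leaves the register as it found it. The case $i=0$ is immediate.

$\mathrm{Eval}(i+1)$ first calls $\mathrm{Eval}(i)$, and returns if the slot is dead. Suppose that the slot $\sigma$ is alive at level $i$. To compute $Z_r$ at an endpoint $w$, consider the lexicographically ordered list of all slots at $w$, dead or alive, that agree with $\sigma$ under $h_r$ at level $i$.

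This list is determined by $i$, $r$, any one of its members, and a bit indicating which endpoint of that member is $w$. We can therefore move the register to the next or previous member, or detect an end of the list, using only the scratch area. We update the bit at each move.

Move right from $\sigma$, call $\mathrm{Eval}(i)$ on each new slot, and count the alive ones. Stop at the end of the list or when the count reaches $2FW$. Let the count be $b$.

Now move left, calling $\mathrm{Eval}(i)$ on each slot beginning with the current one, and stop at the $(b+1)$-st alive slot. Since $\sigma$ is alive, this slot is $\sigma$. The symmetric sweep to the left gives a count $b'$ and again returns to $\sigma$. Then $Z_r=\min\{2FW,b+b'\}$.

The median is the largest integer $\theta\le2FW$ such that $Z_r\ge\theta$ for more than half of the indices $r$. We find it by looping over $\theta$ and $r$ and recomputing $Z_r$ each time. All these counters have $O(\kappa)$ bits.

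We store the values $\tilde a_i$ in floating point. They satisfy $\tilde a_i^2/(4F)\le\tilde a_{i+1}\le1$, so $\log(1/\tilde a_i)\le(\kappa+2)2^i$. Hence both the exponent and the mantissa have $O(\kappa)$ bits. The comparison in Step 3 is made in the scratch area.

Each level of the recursion thus retains $O(\kappa)$ bits. There are at most $\kappa+1$ levels, so the total space is $O(\kappa^2+\log n)=O(\log n)$. ∎

For the error analysis, define $\varepsilon_0=0$ and $\varepsilon_{i+1}=4\varepsilon_i+4\eta$. For $i\le T$ we have $\varepsilon_i\le2\eta4^\kappa=2/F\le1/10$.

**Lemma 5.3.** *For some seed, every value computed by Algorithm 2 satisfies*
$$e^{-\varepsilon_i}a_i(w)\le\tilde a_i(\sigma,w)\le e^{\varepsilon_i}a_i(w).$$

*Proof.* For $i<T$, let $A_i^\pm(w)$ be the set of slots $(u,v,x)$ at $w$ with
$$x<Me^{\pm2\varepsilon_i}a_i(u)a_i(v).$$
These sets do not depend on the seed. Summing over $N[w]$ gives
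$$|A_i^-(w)|\ge Me^{-2\varepsilon_i}d_i(w)/\rho_i,\qquad |A_i^+(w)|\le Me^{2\varepsilon_i}d_i(w)/\rho_i+n .$$

*Choosing the seed.* Fix a triple $(i,\sigma,w)$ with $\sigma$ at $w$. For a random $h$ from the family, let $Y^\pm$ count the slots of $A_i^\pm(w)\setminus\{\sigma\}$ that agree with $\sigma$ under $h$ at level $i$. By 3-wise independence, the agreement events are pairwise independent, and each has probability $W\rho_i/M$. Since $\rho_in/M<1/n\le\eta$,
$$\mathbf EY^-\ge W\big(e^{-2\varepsilon_i}d_i(w)-\eta\big),\qquad \mathbf EY^+\le W\big(e^{2\varepsilon_i}d_i(w)+\eta\big).$$
By Observation 4.1, both variances are at most $2FW$.

Call $h$ *bad* for the triple if $Y^+$ or $Y^-$ deviates from its mean by at least $\eta W$. By Chebyshev's inequality, the fraction of bad functions is at most
$$\frac{4FW}{\eta^2W^2}=\frac4F\le\frac1{10}.$$
There are at most $n^5$ triples. By Proposition 3.1, there is a seed such that, for every triple, fewer than half of $h_1,\dots,h_R$ are bad. Fix this seed.

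*Induction.* The lemma holds at level 0. Suppose that it holds through level $i<T$.

A slot at $w$ that is alive at level $i$ belongs to $A_i^+(w)$. A slot $(u,v,x)$ that first becomes dead at level $j\le i$ satisfies
$$x\ge Me^{-2\varepsilon_j}a_j(u)a_j(v)\ge Me^{-2\varepsilon_i}a_i(u)a_i(v),$$
so it does not belong to $A_i^-(w)$. The alive slots at $w$ therefore lie between $A_i^-(w)$ and $A_i^+(w)$.

If $h_r$ is not bad for $(i,\sigma,w)$, then $Y^-\le Z_r\le Y^+<2FW$. This holds for a majority of the indices $r$, so the median satisfies
$$e^{-2\varepsilon_i}d_i(w)-2\eta\le\tilde d\le e^{2\varepsilon_i}d_i(w)+2\eta .$$
It follows that
$$e^{-2\varepsilon_i-3\eta}\le e^{-2\varepsilon_i}-2\eta\le\frac{\max\{1,\tilde d\}}{\max\{1,d_i(w)\}}\le e^{2\varepsilon_i}+2\eta\le e^{2\varepsilon_i+3\eta}.$$
The squared numerator in Step 2 contributes a factor within $e^{\pm2\varepsilon_i}$. Rounding contributes a factor within $e^{\pm\eta}$. The total error in the exponent is at most $4\varepsilon_i+4\eta=\varepsilon_{i+1}$. ∎

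*Proof of Lemma 5.1.* The slot $\sigma_v=(v,v,0)$ is alive at every level, because all computed values are positive. Let $q(v)$ be the sum over $0\le i\le T$ of the terms $2\rho_i\tilde a_i(\sigma_v,v)$, each rounded up to a multiple of $1/n$. By Lemma 5.2, this is computable in logspace.

For the seed of Lemma 5.3 we have $q(v)\ge p(v)$. Lemma 4.2 then gives $q(N[v])\ge1$ and
$$q(V)\le2e^{1/10}F^5\alpha+T+1\le3F^5\alpha .\qquad∎$$

### 5.2 The Rounding Algorithm (Proof of Theorem 3)

Each of the next two lemmas costs one hop.

**Lemma 5.4.** *A dominating set $S$ of $G$ with $|S|\le F^6\alpha$ can be found in logspace.*

*Proof.* Consider the weights $q$ given by a good seed in Lemma 5.1. Mark vertices pairwise independently, each with probability $\min\{1,10q(v)\}$. A fixed closed neighborhood receives no mark with probability at most $1/10$.

Take $R$ such markings from Proposition 3.1 with $c=2$, and let $S$ be their union. Then $S$ is dominating with probability at least $1-1/n$, and $\mathbf E|S|\le30RF^5\alpha$. By Markov's inequality, some seed gives a dominating set of size at most $60RF^5\alpha\le F^6\alpha$.

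We try all pairs of seeds and output the smallest union that is dominating. ∎

**Lemma 5.5.** *Let $K=F^8$. For any $S\subseteq V$, a dominating set of $G[S]$ of size at most $\alpha+4|S|/K$ can be found in logspace.*

*Proof.* Call a vertex *high* if its degree in $G[S]$ is at least $K^2$. Sample the vertices of $S$ pairwise independently with probability $1/K$. Let $X_1$ consist of the sampled vertices and of the high vertices that have no sampled neighbor. Then $X_1$ dominates all high vertices, and $\mathbf E|X_1|\le2|S|/K$. We choose the seed that minimizes $|X_1|$.

Let $H$ be the graph induced by the vertices of $S$ that are not high. Its degrees are less than $K^2$.

*Short names.* For $v\in H$, let $\pi$ be the smallest prime modulo which $v$ differs from every other vertex within distance two in $H$. There are fewer than $K^4$ such vertices, and each excludes at most $\log n$ primes. Thus $\pi=2^{O(\kappa)}$. The name $(\pi,v\bmod\pi)$ has $O(\kappa)$ bits and is computable in logspace. Vertices within distance two receive distinct names.

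*Luby rounds.* We run the following round of [19, 1] on the surviving part of $H$. A vertex of current degree $D\ge1$ is marked with probability equal to the largest power of two that is at most $1/(4D)$. The marks come from a pairwise independent function of the names, with a fresh seed of $O(\kappa)$ bits. A marked vertex joins a set $I$ unless it has a marked neighbor of at least its own degree. The joining vertices and their neighbors are removed.

We recall the analysis. Call a non-isolated vertex *good* if at least a third of its neighbors have degree at most its own. Orient each edge toward an endpoint of larger or equal degree. At a vertex that is not good, the in-degree is at most half the out-degree. So at least half of the edges have a good endpoint.

A good vertex has a set $B$ of neighbors whose marking probabilities sum to some $s\in[1/24,7/24]$. For $u\in B$, consider the event that $u$ joins $I$ and no other vertex of $B$ is marked. These events are disjoint. By pairwise independence within distance two, their total probability is at least
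$$s\,(1-s-1/4)\ge1/53 .$$
Hence a round removes at least a $1/106$ fraction of the edges in expectation.

After $O(\kappa)$ rounds, the expected number of surviving edges is at most $|S|/K$. The seeds have total length $O(\kappa^2)$, so we can try all of them and keep the best sequence. Add the surviving isolated vertices to $I$, and let $X_2$ be the other survivors. The set $I$ is independent and $|X_2|\le2|S|/K$. Thus $I\cup X_1\cup X_2$ dominates $G[S]$ and has the required size.

*Space.* The status of a vertex after a round is determined by the previous statuses within distance three. A recursive evaluation keeps constantly many counters and neighbor indices per round, each of $O(\kappa)$ bits. It does not store the vertices that it visits. Whenever one is needed, it is recovered in a shared scratch area by following the stored indices from the initial vertex in the fixed graph $H$. The space is $O(\kappa^2+\log n)=O(\log n)$. ∎

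*Proof of Theorem 3.* Apply Lemma 5.5 to the set $S$ of Lemma 5.4. Every vertex is within two hops of the output. Its size is at most $\alpha+4\alpha/F^2\le(1+1/F)\alpha$. ∎

## 6 Logarithmic Space for $k$-Median and $k$-Means

Fix $z\in\{1,2\}$. Write $\operatorname{cost}(S)=\sum_jd(j,S)^z$, and let $\mathrm{OPT}\ge1$ be the optimum for $k$ centers. We first solve the problem in which each center has a price.

**Lemma 6.1.** *There is an absolute constant $C$ with the following property. Given a rational price $f>0$ of $O(\log n)$ bits, one can find in logspace a nonempty set $S_f$ with*
$$\operatorname{cost}(S_f)\le C\big(\mathrm{OPT}+f(k-|S_f|)\big).$$
*Moreover, $S_f=V$ when $f=1/(8n)$.*

*Proof of Theorem 2.* Let $\delta=1/(8n)$ and scan the prices $\delta,2\delta,\dots$. The first price gives more than $k$ centers. Any price $f>\mathrm{OPT}$ gives at most $k$ centers, since costs are nonnegative. So after polynomially many steps we find sets $B=S_f$ and $A=S_{f+\delta}$ with $|A|\le k<|B|$.

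Choose $a,b\ge0$ with $a+b=1$ and $a|A|+b|B|=k$. By Lemma 6.1,
$$a\operatorname{cost}(A)+b\operatorname{cost}(B)\le C(\mathrm{OPT}+\delta k)\le2C\cdot\mathrm{OPT}.$$
If $a\ge1/2$, we output $A$.

Otherwise we round as in [17]. For each point of $A$ choose a nearest point of $B$, and extend the chosen points to a set $B'\subseteq B$ of size $|A|$. Open $B'$ together with a uniformly random cyclic interval of $k-|A|$ points of $B\setminus B'$. Each point of $B$ is unopened with probability at most $a$.

Every $j$ is within $2d(j,A)+d(j,B)$ of $B'$. The expected cost is therefore at most
$$\operatorname{cost}(B)+a\big(8\operatorname{cost}(A)+2\operatorname{cost}(B)\big)\le8\big(a\operatorname{cost}(A)+b\operatorname{cost}(B)\big)\le16C\cdot\mathrm{OPT}.$$
We try all intervals and output the best one. ∎

### 6.1 The Priced Problem (Proof of Lemma 6.1)

For each point $i$, define the radius $r_i>0$ and the ball $B_i$ by
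$$\sum_j\max\{0,\,r_i^z-d(i,j)^z\}=f,\qquad B_i=\{j:d(i,j)<r_i\}.$$
Thus
$$|B_i|\,r_i^z=f+\sum_{j\in B_i}d(i,j)^z. \tag{1}$$
The number $r_i^z$ is the minimum of $(f+\sum_{j\in B}d(i,j)^z)/|B|$ over the nonempty balls $B$ centered at $i$. It is computable in logspace and lies in $[f/n,f]$. The algorithm only needs $z$-th powers of radii.

Put
$$s_j=\min_i\max\{r_i,d(i,j)\},\qquad y_j=s_j^z\in[f/n,f].$$
If $o$ is the optimal center serving $j$, then $y_j\le d(o,j)^z+\max\{0,r_o^z-d(o,j)^z\}$. Summing over $j$ gives
$$y(V)\le\mathrm{OPT}+fk. \tag{2}$$

Order the points by radius, breaking ties by index. Let $\nu(i)$ be the first point in this order among those within distance $2r_i$ of $i$.

> **Algorithm 3.**
> 1. Call $i$ a *leader* if $\nu(i)=i$. Let $U$ be the set of points outside all balls $B_i$ of leaders.
> 2. Sample the points $j\in U$ 6-wise independently, each with probability equal to the largest power of two that is at most $y_j/(2f)$.
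> 3. Return the set $S$ of leaders and sampled points.

**Claim 6.2.** *If $j\in B_i$, then $r_{\nu(i)}\le s_j\le r_i$. The balls of distinct leaders are disjoint.*

*Proof.* The point $i$ itself shows that $s_j\le r_i$. Any point $i'$ either has $d(i',j)\ge r_i\ge r_{\nu(i)}$, or is within $2r_i$ of $i$ and so has $r_{i'}\ge r_{\nu(i)}$. This gives the lower bound.

If the balls of two leaders met, the later leader would have the earlier one within twice its own radius. This contradicts the definition of a leader. ∎

**Claim 6.3.** *There is an absolute constant $C_0\ge1$ such that $\mathbf E[d(j,S)^z]\le C_0y_j$ for every $j$.*

*Proof.* Let $i_0$ attain the minimum defining $s=s_j$. Follow the chain $i_{t+1}=\nu(i_t)$ until it reaches a leader. The radii along the chain are nonincreasing and at most $s$, and step $t$ has length at most $2r_{i_t}$.

Call step $t$ *slow* if $r_{i_{t+1}}\ge r_{i_t}/2$. The other steps have total length at most $4s$. Hence a point reached after at most $\ell$ slow steps is within $(2\ell+5)s$ of $j$.

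Fix $\ell\ge1$. We show that
$$\Pr[d(j,S)>(2\ell+7)s]=O(\ell^{-3}). \tag{3}$$
If the chain has fewer than $\ell$ slow steps, its final leader is close enough. Otherwise consider the balls $B_{i_t}$ at the starts of the first $\ell$ slow steps.

Suppose that one of them meets the ball of a leader $i^\star$ at a point $j'$. Claim 6.2 gives $r_{i^\star}=s_{j'}\le r_{i_t}\le s$. So $i^\star$ is within $2s$ of $i_t$, and is again close enough.

We may therefore assume that all these balls lie in $U$. For $t'\ge t+2$, the point $i_{t'}$ strictly precedes $\nu(i_t)$. Thus $d(i_t,i_{t'})>2r_{i_t}$, and the two balls are disjoint. So at least $\ell/2$ of our balls are pairwise disjoint.

By Claim 6.2 and (1), each of them satisfies
$$y(B_{i_t})\ge|B_{i_t}|\,(r_{i_t}/2)^z\ge f/4 .$$
Each point of $U$ is sampled with probability at least $y_j/(4f)$, so the union of these balls contains at least $\ell/32$ sampled points in expectation. The sixth moment bound gives (3).

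Since $z\le2$, summing these tails proves the claim. ∎

*Proof of Lemma 6.1.* Let $L$ be the set of leaders, and put $Q=\sum_{i\in L}\sum_{j\in B_i}d(i,j)^z$. By Claim 6.2, $y_j=r_i^z$ throughout the ball of a leader $i$, and these balls are disjoint. So (1) gives
$$f|L|=y(V\setminus U)-Q .$$
We also have $\mathbf E[f\,|S\setminus L|]\le y(U)/2$. By Claim 6.3, $\mathbf E[\operatorname{cost}(S)]\le Q+C_0y(U)$. With $C=2C_0$, these bounds and (2) yield
$$\mathbf E\big[\operatorname{cost}(S)+Cf|S|\big]\le C\,y(V)\le C(\mathrm{OPT}+fk).$$

The sampling probabilities are powers of two and are at least $1/(4n)$, so a seed of $O(\log n)$ bits suffices. Let $S_f$ be the output for a seed that minimizes $\operatorname{cost}(S)+Cf|S|$. It is nonempty because the first point in the order is a leader.

Finally, for $f=1/(8n)$ we have $2r_i<1$ for every $i$, so every point is a leader. ∎
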